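# Gradient Descent for the Riemannian Center of Mass: Resolution of the Afsari–Tron–Vidal Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afsari, Tron and Vidal conjectured that gradient descent with its natural constant stepsize finds the Riemannian center of mass whenever the data and the initial point lie in a ball of convexity radius. We show that this is false in every dimension $n\ge2$: for almost round metrics on $\mathbb{RP}^n$, the iteration can converge to a wrong local minimizer. Using the comparison argument behind the intrinsic proximal gradient method, we prove two corrected versions for all manifolds with curvature bounded above. We also prove the original statement in nonpositive curvature and on $\mathrm{SO}(n)$, $\mathrm U(n)$, real Grassmannians and complex projective spaces.

**Keywords.** Riemannian center of mass, gradient descent, splitting methods, comparison geometry

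## 1. Introduction

Averaging is a basic operation on manifold-valued data. Given points $q_1,\dots,q_N$ on a complete Riemannian manifold $\mathcal M$ and weights $w_i>0$ with sum one, the center of mass solves

$$
\operatorname*{arg\,min}_{p\in\mathcal M} f(p),\qquad f(p)=\frac12\sum_{i=1}^N w_i\operatorname{dist}^2(p,q_i).
$$

It is unique when the data lie in a ball of convexity radius $r_{\rm cx}$, by the work of Karcher [10], Kendall [11] and Afsari [1]. The standard way to compute it is the gradient iteration

$$
p^{(k+1)}=\exp_{p^{(k)}}\bigl(\lambda X(p^{(k)})\bigr),\qquad X(p)=-\operatorname{grad}f(p)=\sum_i w_i\log_p q_i. \tag{1}
$$

It was studied on spheres in [5], on compact Lie groups in [14], and on general manifolds in [9, 13]. The difficulty is that $f$ need not be convex on the ball and may have other local minimizers just outside it.

Afsari, Tron and Vidal [2] proposed the following as the best convergence condition one could hope for. In our notation it reads as follows.

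**Conjecture 1.1.** *Let $\rho\le r_{\rm cx}$, and let the data and $p^{(0)}$ lie in the open ball $\mathcal B(o,\rho)$. Let $L$ bound the Hessian eigenvalues of $\frac12\operatorname{dist}^2(\cdot,q)$ on this ball for every $q$ in it. If $0<\lambda\le1/L$, then*

1. *the geodesic arc of each step of (1) stays in $\mathcal B(o,\rho)$;*
2. *$f$ decreases strictly unless the iterate is the center of mass;*
3. *the iterates converge to the center of mass.*

In nonnegative curvature one may take $L=1$, so the conjecture covers the customary unit stepsize. It is proved in [2] for constant nonnegative curvature; see Remark 6.2 regarding surfaces. For general manifolds, [2] obtains convergence for $\rho\le r_{\rm cx}/3$, or for a reduced stepsize derived from an exit time estimate. Further convergence criteria appear in [18].

The analyses of gradient descent in [16, 19] and of projected and proximal gradient methods in [4, 8, 15] assume geodesic convexity or nonpositive curvature. They do not decide the conjecture, which to the best of our knowledge has remained open.

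Our starting point is the intrinsic proximal gradient method of Bergmann, Jasa, John and Pfeffer [3]. These authors trade a linear term $\langle\operatorname{grad}g(p),\log_pq\rangle$ for the squared distance from $q$ to the endpoint of a gradient step. The law of cosines controls the error and leads to a stepsize $\zeta/L$, with $\zeta\le1$ depending on the upper curvature bound. We apply this exchange to each summand of $f$, using that $q_i$ is the endpoint of a unit gradient step for the $i$-th summand. As test point we take the center $o$ of the ball.

### 1.1. Contributions

- **The conjecture is false** (Theorem 6.1). Both (1) and (3) of its conclusions fail for three data points, with curvature arbitrarily close to one.
- **Damping repairs it** (Theorem 4.3). All three conclusions hold for $\lambda\le\zeta/L$. In nonpositive curvature $\zeta=1$, so the conjecture is true there.
- **A backward step repairs it** (Theorem 4.4). A safeguarded version of the method of [3] converges for the full range of radii and stepsizes.
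- **The conjecture is true on the main matrix manifolds** (Theorems 5.3 and 5.4): on $\mathrm{SO}(n)$, $\mathrm U(n)$, the real Grassmannians and $\mathbb{CP}^n$.

### 1.2. Organization

Section 2 collects geometric facts, and Section 3 states the forward-backward variant of (1). Section 4 treats general manifolds and Section 5 matrix manifolds. Section 6 contains the counterexample, and Section 7 concludes.

## 2. Preliminaries

We refer to [6, 7] for the comparison theorems used below. Let the sectional curvature of $\mathcal M$ be at most $\kappa$. Set $\pi_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$ and $\pi_\kappa=\infty$ otherwise, and define

$$
r_{\rm cx}=\tfrac12\min\{\operatorname{inj}\mathcal M,\pi_\kappa\},\qquad
\zeta(s)=\begin{cases}1&\text{if }\kappa\le0,\\ \sqrt\kappa\,s\cot(\sqrt\kappa\,s)&\text{if }\kappa>0.\end{cases}
$$

The function $\zeta$ is nonincreasing, at most one, and positive for $s<r_{\rm cx}$.

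Open balls of radius at most $r_{\rm cx}$ and closed balls of smaller radius are strongly convex [6, Theorem IX.6.1]. This means that any two of their points are joined by a unique minimal geodesic, which lies in the ball.

Within distance $s<2r_{\rm cx}$ of $q$, the function $\frac12\operatorname{dist}^2(\cdot,q)$ is smooth. Its gradient is $-\log_pq$, and its Hessian eigenvalues are at least $\zeta(s)$. The radial eigenvalue is one, so $L\ge1$ always. Integrating the Hessian bounds twice gives the law of cosines.

**Lemma 2.1.** *Let $\gamma(t)=\exp_p(tY)$ for $t\in[0,1]$. If $\gamma$ stays within distance $s<2r_{\rm cx}$ of $q$, then*

$$
\operatorname{dist}^2(\gamma(1),q)\ge\operatorname{dist}^2(p,q)-2\langle\log_pq,Y\rangle+\zeta(s)\|Y\|^2. \tag{2}
$$

*If $\gamma$ and $q$ lie in the ball of Conjecture 1.1, then*

$$
\operatorname{dist}^2(\gamma(1),q)\le\operatorname{dist}^2(p,q)-2\langle\log_pq,Y\rangle+L\|Y\|^2. \tag{3}
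$$

We also need the uniqueness theorem.

**Theorem 2.2** (Afsari [1]). *Let the data lie in $\mathcal B(o,\rho)$ with $\rho\le r_{\rm cx}$. Then $f$ has a unique global minimizer $p^*$. It lies in $\mathcal B(o,\rho)$ and is the only zero of $\operatorname{grad}f$ in that ball.*

## 3. The Forward-Backward Method

Since the data set is finite, it lies together with $p^{(0)}$ in a closed ball

$$
\mathcal C=\overline{\mathcal B}(o,\sigma),\qquad 0<\sigma<\rho.
$$

We split the constrained problem into $f$ and the indicator function of $\mathcal C$. The intrinsic proximal map of the indicator is the nearest point projection $P_{\mathcal C}$.

For $\sigma<\operatorname{dist}(o,z)\le2\sigma$, the minimal geodesic from $o$ to $z$ is unique. By the triangle inequality,

$$
P_{\mathcal C}(z)=\exp_o\bigl(\sigma\log_oz/\|\log_oz\|\bigr).
$$

In particular, $P_{\mathcal C}$ is single-valued and continuous on $\overline{\mathcal B}(o,2\sigma)$.

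To remain in this region, we cap the length of the forward step at $\beta$. Here $\beta=\min\{\sigma,1/\sqrt\kappa\}$ if $\kappa>0$, and $\beta=\sigma$ otherwise.

**Algorithm 1** (safeguarded forward-backward method). Given $\lambda>0$ and $p^{(0)}\in\mathcal C$, repeat while $X(p^{(k)})\neq0$:

1. Set $\lambda_k=\min\{\lambda,\ \beta/\|X(p^{(k)})\|\}$.
2. Set $z^{(k)}=\exp_{p^{(k)}}\bigl(\lambda_kX(p^{(k)})\bigr)$.
3. Set $p^{(k+1)}=P_{\mathcal C}(z^{(k)})$.

## 4. Convergence

Sections 4 and 5 use the following setting.

**Assumption 4.1.** The data and $p^{(0)}$ lie in $\mathcal C=\overline{\mathcal B}(o,\sigma)$, where $0<\sigma<\rho\le r_{\rm cx}$. The constant $L$ is as in Conjecture 1.1, and $0<\lambda\le1/L$.

### 4.1. Sufficient decrease

We first reduce the conjecture to an invariance property.

**Lemma 4.2.** *Suppose that $\exp_p(tX(p))\in\mathcal C$ for all $p\in\mathcal C$ and $t\in[0,\lambda]$. Then all conclusions of Conjecture 1.1 hold.*

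*Proof.* The first conclusion is immediate. Averaging (3) over $q=q_i$ gives

$$
f(p^{(k+1)})\le f(p^{(k)})-\tfrac\lambda2\|X(p^{(k)})\|^2.
$$

With Theorem 2.2, this proves the second conclusion. It also shows that $X(p^{(k)})\to0$. Every accumulation point in the compact set $\mathcal C$ is therefore $p^*$. ∎

### 4.2. Stepsizes

**Theorem 4.3.** *If $\lambda\le\zeta(\sigma)/L$, then all conclusions of Conjecture 1.1 hold. In particular, the conjecture is true on every complete manifold of nonpositive curvature.*

*Proof.* Let $p\in\mathcal C$, $a=\operatorname{dist}(p,o)$ and $X=X(p)$. The geodesic from $p$ to $q_i$ lies in $\mathcal C$. Thus (2) with $q=o$ yields

$$
\sigma^2\ge a^2-2\langle\log_po,\log_pq_i\rangle+\zeta(\sigma)\|\log_pq_i\|^2.
$$

Averaging over $i$ and using Jensen's inequality, we get

$$
-2\langle\log_po,X\rangle\le\sigma^2-a^2-\zeta(\sigma)\|X\|^2. \tag{4}
$$

Let $t\le\lambda$ be such that the geodesic $\tau\mapsto\exp_p(\tau X)$ stays in $\mathcal B(o,\rho)$ up to time $t$. Since $t\le1$, inequalities (3) and (4) give

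$$
\operatorname{dist}^2(\exp_p(tX),o)\le(1-t)a^2+t\sigma^2-t\bigl(\zeta(\sigma)-Lt\bigr)\|X\|^2\le\sigma^2.
$$

As $\sigma<\rho$, the geodesic has no first exit from $\mathcal B(o,\rho)$ in $[0,\lambda]$. It therefore stays in $\mathcal C$, and Lemma 4.2 applies. ∎

### 4.3. Global convergence of the forward-backward method

The factor $\zeta(\sigma)$ tends to zero as $\sqrt\kappa\,\sigma\to\pi/2$. The backward step removes it.

**Theorem 4.4.** *For every $\lambda\le1/L$, the iterates of Algorithm 1 lie in $\mathcal C$, converge to $p^*$, and satisfy*

$$
f(p^{(k+1)})\le f(p^{(k)})-\tfrac L8\operatorname{dist}^2(p^{(k)},p^{(k+1)}). \tag{5}
$$

*Proof.* Write $p=p^{(k)}$, $z=z^{(k)}$, $y=p^{(k+1)}$ and $Y=\log_py$. We have $\operatorname{dist}(y,z)\le\operatorname{dist}(p,z)\le\beta<r_{\rm cx}$. Hence the geodesic $\gamma$ from $p$ to $y$ lies in both $\mathcal C$ and $\overline{\mathcal B}(z,\beta)$.

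The function $\phi(t)=\frac12\operatorname{dist}^2(\gamma(t),z)$ attains its minimum over $[0,1]$ at $t=1$, so $\phi'(1)\le0$. Moreover, $\phi''\ge\zeta(\beta)\|Y\|^2$ and $\zeta(\beta)\ge\cot1>5/8$. It follows that

$$
\lambda_k\langle X(p),Y\rangle=-\phi'(0)\ge\tfrac58\|Y\|^2.
$$

Averaging (3) gives $f(y)\le f(p)-\langle X(p),Y\rangle+\frac L2\|Y\|^2$. Since $1/\lambda_k\ge L$, we obtain (5).

The map $p\mapsto y$, extended by the identity at zeros of $X$, is continuous on $\mathcal C$. By (5), every accumulation point $p$ is a fixed point of this map.

Suppose that $X(p)\ne0$. Then $z\ne p=P_{\mathcal C}(z)$, so $\operatorname{dist}(o,p)=\sigma$ and $X(p)$ points radially outward. This gives $\langle\log_po,X(p)\rangle<0$, contradicting (4). Hence $X(p)=0$ and $p=p^*$. ∎

## 5. Matrix Manifolds

We now return to the undamped iteration (1). For $p\in\mathcal C$, set

$$
\Omega_p=\log_p(\mathcal C)\subset T_p\mathcal M.
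$$

This set contains $0$ and every $\log_pq_i$. If it is convex, it contains $tX(p)$ for all $t\in[0,1]$. By Lemma 4.2, **the conjecture holds whenever all the sets $\Omega_p$ are convex.**

Convexity along exponential images of line segments is a familiar theme in the regularity theory of optimal transport; see, e.g., [12]. We use no result from that theory.

### 5.1. Lie groups and real Grassmannians

Put $\rho_0=\pi/\sqrt8$. We begin with a distortion bound.

**Lemma 5.1.** *Let $\kappa=1$ and $\rho\le\min\{r_{\rm cx},\rho_0\}$. For all $p,y\in\mathcal B(o,\rho)$,*

$$
\|\log_yo-\log_yp\|\le\pi/2.
$$

*Proof.* Let $a=\operatorname{dist}(o,p)$, $b=\operatorname{dist}(y,p)$ and $c=\operatorname{dist}(y,o)$. We may assume $b,c>0$. Let $\theta$ be the angle at $y$. Rauch's comparison with the unit sphere gives

$$
\sin^2\tfrac a2\ge\sin^2\tfrac{b-c}2+\sin b\,\sin c\,\sin^2\tfrac\theta2 .
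$$

Write $|b-c|=\omega\rho_0$. Since $|b-c|\le a$, we have $\omega\in[0,1]$. Using $\sin^2A-\sin^2B\le A^2-B^2$ for $A\ge B\ge0$, we obtain

$$
\|\log_yo-\log_yp\|^2=(b-c)^2+4bc\sin^2\tfrac\theta2\le\rho_0^2\bigl(1+(\Lambda-1)(1-\omega^2)\bigr),
$$

where $\Lambda=bc/(\sin b\sin c)$.

Now $c/\sin c\le\rho_0/\sin\rho_0<5/4$ and $b\le(1+\omega)\rho_0$. Redheffer's inequality [17] states that $b/\sin b\le(\pi^2+b^2)/(\pi^2-b^2)$ for $0<b<\pi$. Hence

$$
\Lambda-1\le\frac54\cdot\frac{8+(1+\omega)^2}{8-(1+\omega)^2}-1=\frac{17+18\omega+9\omega^2}{4(7-2\omega-\omega^2)}.
$$

Consequently, $(\Lambda-1)(1-\omega^2)\le1$ follows from

$$
26\omega\le11+4\omega^2+18\omega^3+9\omega^4.
$$

This holds by the arithmetic-geometric mean inequality, since $1+4\omega^2\ge4\omega$ and $5+5+18\omega^3\ge22\omega$. The squared norm is thus at most $2\rho_0^2=\pi^2/4$. ∎

**Lemma 5.2.** *Let $\mathcal M$ be a compact Lie group with a bi-invariant metric. If $\kappa>0$ and $\sqrt\kappa\,\rho\le\rho_0$, then $\Omega_p$ is convex for every $p\in\mathcal C$.*

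*Proof.* Rescale so that $\kappa=1$, and translate so that $o$ is the identity. The curvature of an orthonormal pair $A,B$ is $\frac14\|[A,B]\|^2$. Therefore $\|[A,B]\|\le2\|A\|\|B\|$ for all $A,B$.

We identify tangent spaces with the Lie algebra by left translation. On the open set $\Omega=\log_p\mathcal B(o,\rho)$, consider

$$
\Phi(V)=\tfrac12\operatorname{dist}^2(o,pe^V).
$$

We claim that its Hessian is positive semidefinite.

For a path $h\colon[0,1]\to\mathcal M$ from $o$ to $p$, put $u=h^{-1}\dot h$. The path $h(t)e^{tV}$ joins $o$ to $pe^V$. By bi-invariance, its energy is

$$
E(h,V)=\tfrac12\int_0^1\|u+V\|^2\,dt.
$$

Fix $V\in\Omega$ and a direction $W$. For small $s$, define

$$
Z_s=\log_o(pe^{V+sW}),\qquad h_s(t)=e^{tZ_s}e^{-t(V+sW)}.
$$

Each $h_s$ joins $o$ to $p$, and

$$
\Phi(V+sW)=E(h_s,V)+s\int_0^1\langle u_s+V,W\rangle\,dt+\tfrac{s^2}2\|W\|^2. \tag{6}
$$

Let $\xi=h_s^{-1}\partial_sh_s$ at $s=0$. It vanishes at both endpoints, and $\partial_su_s=\dot\xi+[u_0,\xi]$ at $s=0$.

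The paths $h_s(t)e^{tV}$ form a variation of the geodesic $e^{tZ_0}$ with fixed endpoints. Its variation field $J$ satisfies $\|J\|=\|\xi\|$. Let $I$ be the index form of this geodesic. Differentiating (6) twice gives

$$
\Phi''(V)[W,W]=I(J,J)+2\int_0^1\langle[u_0,\xi],W\rangle\,dt+\|W\|^2. \tag{7}
$$

Set $D^2=\int_0^1\|\nabla_tJ\|^2dt$. We estimate the terms of (7) using three facts.

- The curvature bound and Wirtinger's inequality give $I(J,J)\ge(1-\|Z_0\|^2/\pi^2)D^2\ge\frac78D^2$.
- Integration by parts gives $\int_0^1\|J\|\,dt=\int_0^1(\frac12-t)\frac{d}{dt}\|J\|\,dt\le D/\sqrt{12}$.
- We have $Z_0=\operatorname{Ad}(e^{-tV})u_0+V$. At $y=pe^V$, also $\log_yo=-Z_0$ and $\log_yp=-V$. Lemma 5.1 then gives $\|u_0\|=\|Z_0-V\|\le\pi/2$.

Together they yield

$$
\Phi''(V)[W,W]\ge\tfrac78D^2-\frac{2\pi}{\sqrt{12}}D\|W\|+\|W\|^2\ge\Bigl(1-\frac{2\pi^2}{21}\Bigr)\|W\|^2\ge0,
$$

which proves the claim.

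The set $\Omega_p=\{V\in\Omega:\Phi(V)\le\sigma^2/2\}$ is compact. It is star-shaped about $0$ because $\mathcal C$ is convex. Given $V_0,V_1\in\Omega_p$, consider the set of $s\in[0,1]$ for which the segment $[sV_0,sV_1]$ lies in $\Omega_p$.

This set is closed and contains $0$. It is also open: nearby segments lie in $\Omega$, the function $\Phi$ is convex along them, and their endpoints lie in $\Omega_p$. Hence it contains $1$. ∎

**Theorem 5.3.** *Conjecture 1.1 holds on $\mathrm{SO}(n)$, $\mathrm U(n)$ and all real Grassmannians with their standard metrics. On any compact Lie group with a bi-invariant metric, it holds for $\sqrt\kappa\,\rho\le\pi/\sqrt8$.*

*Proof.* The last statement follows from Lemma 5.2; if $\kappa\le0$, use Theorem 4.3.

Use $\|A\|^2=\operatorname{tr}A^*A$ on $\mathrm U(n)$ and $\|A\|^2=\frac12\operatorname{tr}A^\top A$ on $\mathrm O(n)$. In both cases $\|A\|$ is the Euclidean norm of the vector of rotation angles $\theta_j$, and the injectivity radius is $\pi$.

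The nonzero eigenvalues of $\operatorname{ad}_A$ have modulus $|\theta_j\pm\theta_k|$ with $j\ne k$, or $|\theta_j|$. These are at most $\sqrt2\|A\|$, so we may take $\kappa=1/2$. Every admissible radius satisfies $\rho\le\pi/2$, and hence $\sqrt\kappa\,\rho\le\rho_0$.

For a Grassmannian $\mathcal G$, send the subspace with orthogonal projector $P$ to $2P-I\in\mathrm O(n)$. This embedding is totally geodesic and multiplies all distances by two. In the induced metric, $\mathcal G$ has injectivity radius $\pi$, so again $\rho\le\pi/2$. Its set $\Omega_p$ is the intersection of the corresponding convex set for $\mathrm O(n)$ with the subspace $T_p\mathcal G$. ∎

### 5.2. Complex projective spaces

These spaces include Kendall's spaces of planar shapes.

**Theorem 5.4.** *Conjecture 1.1 holds on $\mathbb{CP}^n$ with the Fubini–Study metric.*

*Proof.* Represent points by unit vectors, with $\operatorname{dist}(p,q)=\arccos|\langle p,q\rangle|$. Then $r_{\rm cx}=\pi/4$. For $p\in\mathcal C$, choose phases such that

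$$
o=\cos a\;p+\sin a\;e,
$$

where $e\perp p$ is a unit vector and $a\le\sigma<\pi/4$.

For $V\perp p$ with $\|V\|<\pi/2$, the point $\exp_pV$ is the line through $g(V)p+V$. Here $g(V)=\|V\|\cot\|V\|$ is positive and concave.

Write $\langle e,V\rangle=V_1+iV_2$. Then $V\in\Omega_p$ if and only if $|\ell(g(V),V)|\ge\mathcal N(g(V),V)$, where

$$
\ell(\tau,V)=\tau\cos a+V_1\sin a,\qquad
\mathcal N(\tau,V)^2=(\tau^2+\|V\|^2)\cos^2\sigma-V_2^2\sin^2a.
$$

Since $\sin a<\cos\sigma$, the function $\mathcal N$ is a norm and $\mathcal N\ge|V_1|\sin a$. For $\tau>0$ we thus have $\ell>-\mathcal N$, so the absolute value can be dropped.

The set $\mathcal K=\{\ell\ge\mathcal N\}$ is a convex cone. It contains $(1,0)$ because $\cos a\ge\cos\sigma$, so membership in $\mathcal K$ is preserved when $\tau$ increases. By concavity of $g$, the set

$$
\Omega_p=\{V:\|V\|<\pi/2,\ (g(V),V)\in\mathcal K\}
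$$

is convex. ∎

**Remark 5.5.** In [2] the conjecture is also posed for $\frac1r\sum_iw_i\operatorname{dist}^r(\cdot,q_i)$ with $r>2$. The standard Hessian bound is then $L_r=(2\rho)^{r-2}\max\{r-1,L\}$.

A gradient step of size $\lambda$ for this function is a step of (1) with weights proportional to $w_i\operatorname{dist}^{r-2}(p,q_i)$ and stepsize at most $\lambda L_r/L$. Our invariance arguments do not depend on the weights, and [1] covers these exponents. Theorems 4.3, 5.3 and 5.4 therefore hold with $L_r$ in place of $L$.

## 6. A Counterexample

The remaining question is whether a correction is needed on general manifolds. We place two data points at distance of order $s$ from each other near the boundary of the ball. Their midpoint lies inside the ball, but only by an amount of order $s^2$.

A small change of curvature in a tube of width $s$ deflects the first gradient step by an amount of order $s$. This carries the iterate across the cut locus of a third, lightly weighted point, which then keeps it outside.

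**Theorem 6.1.** *Let $n\ge2$ and $0<\varepsilon<1$. There is a smooth metric on $\mathbb{RP}^n$ with curvature in $[1-\varepsilon,1+\varepsilon]$ and $r_{\rm cx}=\pi/4$ that has the following property.*

*There are three weighted points and an initial point in a ball $\mathcal B(o,\pi/4)$, and a number $\lambda_0<1$, such that for every $\lambda\in[\lambda_0,1]$:*

- *the iteration (1) is well defined;*
- *every $p^{(k)}$ with $k\ge1$ lies outside $\overline{\mathcal B}(o,\pi/4)$;*
- *the iterates converge to a strict local minimizer of $f$ that is not the center of mass.*

*As the curvature is positive, $L=1$ is admissible. Hence Conjecture 1.1 is false.*

*Proof.* Let $g_0$ be the round metric on $\mathbb{RP}^n=\mathbb S^n/\{\pm1\}$. We work with lifts in $\mathbb R^{n+1}$, with standard basis $e_0,\dots,e_n$.

**Step 1: the configuration.** Set

$$
z=e_0,\qquad o=\frac{e_0-e_1}{\sqrt2},\qquad m=\frac{e_2-e_1}{\sqrt2},\qquad\nu=\frac{e_1+e_2}{\sqrt2}.
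$$

The great circle

$$
\alpha(u)=\cos(\tfrac\pi4-u)\,e_0+\sin(\tfrac\pi4-u)\,m
$$

passes through $a=\alpha(0)$, $c=\alpha(\pi/8)$ and $z=\alpha(\pi/4)$. We take $p^{(0)}=a$.

For a small $s>0$, let $q_1,q_2,q_3$ be the normalizations of

$$
e_0-s^2e_1+se_2,\qquad e_0-s^2e_1-se_2,\qquad s^2e_0-e_1.
$$

Their weights are $w_3=s^{3/2}$ and $w_1=w_2=(1-w_3)/2$. Put $\lambda_0=1-s^2$.

Each of $a,q_1,q_2,q_3$ has inner product greater than $1/\sqrt2$ with $o$. Thus all four lie in the round open ball of radius $\pi/4$ about $o$.

**Step 2: the metric.** Consider the three great circles through the pairs $(e_0,e_1)$, $(a,o)$ and $(a,e_1)$. Each meets $\alpha$ only in $\pm z$ or $\pm a$. Choose $r_0\le\pi/24$ such that the closed round balls of radius $r_0$ about $\pm c$ miss all three circles.

Let $P$ be the orthogonal projection onto $\{e_0,m\}^\perp$, a space that contains $\nu$. Fix two smooth nonnegative functions:

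- $\chi\le1$ on $\mathbb S^n$, supported in the ball of radius $r_0$ about $c$, with $\chi(c)=1$;
- $\psi$ on $\{e_0,m\}^\perp$, supported in $\{|Y|\le1/6\}$, with $\psi(Y)=1+\langle Y,\nu\rangle$ for $|Y|\le1/10$.

For $\eta\in(0,1)$, define

$$
\varphi(p)=\eta s^2\chi(p)\,\psi(Pp/s)
$$

near $c$. Extend it evenly near $-c$ and by zero elsewhere. Let $g=e^{2\varphi}g_0$, so that $g\ge g_0$.

For $s\le1$, the round derivatives satisfy

$$
|\varphi|\le C\eta s^2,\qquad|\nabla\varphi|\le C\eta s,\qquad|\nabla^2\varphi|\le C\eta, \tag{8}
$$

where $C$ depends only on $n,\chi,\psi$. By the formula for conformal changes of curvature, $g$ has curvature in $[1-\varepsilon,1+\varepsilon]$ when $\eta$ is small.

Fix such an $\eta$ with $C\eta\le1/40$. From now on $s\to0$, and all error terms are uniform in $\lambda\in[\lambda_0,1]$.

A $g$-geodesic $\gamma$, parametrized by round arc length, satisfies in $\mathbb R^{n+1}$

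$$
\gamma''+\gamma=F,\qquad F=\nabla\varphi-\langle\nabla\varphi,\gamma'\rangle\gamma',\qquad|F|\le s/40. \tag{9}
$$

**Step 3: the convexity radius.** A noncontractible closed geodesic has length at least $\pi$, because $g\ge g_0$. A contractible one lifts to a closed curve in $\mathbb R^{n+1}$ of curvature at most $2$, by (9). Fenchel's theorem says that its total curvature is at least $2\pi$, so its length is at least $\pi$ as well.

Klingenberg's lemma bounds the injectivity radius below by the smaller of $\pi/\sqrt{1+\varepsilon}$ and half the length of a shortest closed geodesic. Thus it is at least $\pi/2$. The circle through $e_0$ and $e_1$ projects to a closed $g$-geodesic of length $\pi$. Hence $r_{\rm cx}=\pi/4$.

**Step 4: unchanged geodesics.** Suppose that a round arc of length less than $\pi/2$ avoids $\operatorname{supp}\varphi$. Since $g\ge g_0$, it remains the unique minimal geodesic between its endpoints in $\mathbb{RP}^n$.

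By the choice of $r_0$, this applies for small $s$ to the arcs from $o$ to $a,q_1,q_2,q_3$, and to the arc from $a$ to $q_3$. In particular, the data and $a$ lie in the $g$-ball $\mathcal B(o,\pi/4)$.

It also applies to the arcs from $a$ to $q_i$ for $i=1,2$. A point $p$ of such an arc in $\operatorname{supp}\chi$ has distance at least $\pi/8-r_0\ge\pi/12$ from $a$. As $Pa=0$,

$$
|Pp|\ge\sin(\pi/12)\,|Pq_i|=\frac{\sin(\pi/12)}{\sqrt2}\,s+O(s^2)>\frac s6 .
$$

So $p\notin\operatorname{supp}\varphi$.

Finally, let

$$
\mathcal U=\{p\in\mathbb S^n:\operatorname{dist}_{g_0}(p,z)<s,\ \langle p,e_1\rangle>s^2\}.
$$

For $p\in\mathcal U$, the nearer lift of the third data point is $-q_3$. The arcs from $p$ to $q_1,q_2,-q_3$ lie within $O(s)$ of the circle through $e_0$ and $e_1$, so they avoid $\operatorname{supp}\varphi$. On $\mathcal U$, the function $f$ therefore agrees with the spherical cost $\tilde f$ of the weighted points $q_1,q_2,-q_3$.

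**Step 5: the first iterate.** By Step 4, $X(a)$ has its round value. Since $\frac12(q_1+q_2)=z+O(s^2)$ and $q_{1},q_2=z+O(s)$, Taylor expansion gives

$$
\lambda X(a)=\tfrac\pi4\alpha'(0)+O(s^{3/2}).
$$

Let $\gamma$ be the $g$-geodesic from $a$ in this direction, parametrized by round arc length. By (8), we have $p^{(1)}=\gamma(\ell)$ with $\ell=\pi/4+O(s^{3/2})$. Variation of constants in (9) gives, for $u\in[0,1]$,

$$
\gamma(u)=\alpha(u)+\int_0^u\sin(u-t)F(t)\,dt+O(s^{3/2}), \tag{10}
$$

and the analogous formula for $\gamma'$. Hence $|P\gamma|\le s/10$ and $\gamma'=\alpha'+O(s)$.

In the region $|Pp|\le s/10$ we have $\varphi=\eta\chi(p)(s^2+s\langle p,\nu\rangle)$ near $c$. Along $\gamma$, therefore, $\nabla\varphi=\eta s\chi(\gamma)\nu+O(s^2)$. Since $\langle\nu,\gamma'\rangle=O(s)$, it follows that

$$
F(t)=\eta s\,\chi(\alpha(t))\,\nu+O(s^2).
$$

Inserting this into (10) yields

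$$
p^{(1)}=z+\mu s\,\nu+O(s^{3/2}),\qquad
\mu=\eta\int_0^{\pi/4}\sin(\tfrac\pi4-t)\,\chi(\alpha(t))\,dt\in(0,1).
$$

As $\langle\nu,e_1\rangle=1/\sqrt2$, we conclude that $p^{(1)}\in\mathcal U$ for small $s$.

**Step 6: the later iterates.** Uniformly for $p\in\mathcal U$,

$$
\log_pq_i=q_i-p+O(s^2)\quad(i=1,2),\qquad\log_p(-q_3)=\tfrac\pi2e_1+O(s).
$$

Hence $X(p)=z-p+\frac\pi2s^{3/2}e_1+O(s^2)$. The step from $p$ remains within $O(s)$ of $z$, where the metric is round. Thus

$$
\exp_p(\lambda X(p))=z+\tfrac\pi2s^{3/2}e_1+O(s^2).
$$

For small $s$, the iteration therefore maps $\mathcal U$ into a compact subset of $\mathcal U$.

On the round ball of radius $s$ about $z$, the Hessian eigenvalues of $\tilde f$ lie in $[\frac12,1]$. Indeed, each summand has eigenvalues $1$ and $d\cot d$, where $d=O(s)$ for the first two points and $d=\pi/2+O(s)$ for the third.

Each step thus decreases $\tilde f$ by at least $\frac\lambda2\|X\|^2$. The iterates converge to the unique critical point $p^+$ of $\tilde f$ in this ball. It lies in $\mathcal U$ and is a strict local minimizer of $f$.

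Every $p\in\mathcal U$ satisfies $0<\langle p,o\rangle<1/\sqrt2$. Therefore

$$
\operatorname{dist}_g(p,o)\ge\operatorname{dist}_{g_0}(p,o)>\pi/4.
$$

By Theorem 2.2, $p^+$ is not the center of mass. ∎

**Remark 6.2.** We recall the journal version of [2] as also asserting the conjecture for surfaces of nonnegative curvature. The case $n=2$ of Theorem 6.1 contradicts such an assertion.

The obstruction is visible in polar coordinates $dr^2+G(r,\theta)^2d\theta^2$. A geodesic that crosses the rays at angle $\vartheta$ satisfies $dr/d\theta=G\cot\vartheta$. Curvature bounds control $G$ but not $\partial_\theta G$. The image of an oblique geodesic under $\log_p$ can therefore bend in either direction.

## 7. Conclusion & Outlook

Bounds on the curvature and the injectivity radius do not guarantee convergence of the unit step iteration throughout the uniqueness ball, so Conjecture 1.1 fails in general. The law of cosines argument of [3] restores convergence, either through the damping factor $\zeta(\sigma)$ or through a safeguarded backward step. No correction is needed in nonpositive curvature or on $\mathrm{SO}(n)$, $\mathrm U(n)$, the real Grassmannians and $\mathbb{CP}^n$.

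We have not determined the best possible damping factor. We have also not decided the conjecture on the remaining compact symmetric spaces. For $\mathrm{SU}(n)$, for example, the range $\pi/\sqrt8<\sqrt\kappa\,\rho\le\pi/2$ is not covered by Theorem 5.3.
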